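\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\title{Rotated cones, random subspaces,\\and kinematic formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\rm d}}
\newcommand{\g}{{\bf g}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\Nor}{{\rm Nor}\,}
\newcommand{\relint}{{\rm relint}\,}
\newcommand{\im}{{\rm im}\,}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
We consider a convex program, or a monotone complementarity problem, over a product of independently rotated closed convex cones. We show that the distribution of its solution is unchanged when each cone is replaced by a random subspace whose dimension is drawn from the conic intrinsic volumes. The position of the solution on the cones is described by their support measures. This yields a local kinematic formula for cones coupled by linear maps of arbitrary rank, exact intersection probabilities, and the location of the corresponding phase transition.
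\end{abstract}

\section{Introduction}\label{sec1}

How likely is it that a fixed convex cone and a randomly rotated one have a ray in common? This probability governs the success of convex methods for demixing and for linear inverse problems; see \cite{ALMT14, MT13}. It is computed from the conic kinematic formula. For closed convex cones $C,D\subseteq\R^d$ and conic Borel sets $B,B'$, the local form of that formula reads
\begin{equation}\label{1.1}
\int_{{\rm SO}_d}\Phi_k(C\cap\vartheta D,B\cap\vartheta B')\,\nu(\D\vartheta)=\sum_{i=k}^d\Phi_i(C,B)\Phi_{d+k-i}(D,B'),\qquad k\ge1.
\end{equation}
Here $\nu$ is the Haar probability measure. The curvature measures $\Phi_k$, and the finer support measures $\Omega_k$, localize the conic intrinsic volumes $V_k$ (see Section \ref{sec3}).

Formula (\ref{1.1}) and a version for support measures are due to Glasauer \cite{Gla95}. Schneider \cite[Thm. 1.1]{Sch18}, building on Amelunxen and Lotz \cite{AL17}, proved (\ref{1.1}) for polyhedral cones by direct computation and applied it to random Schl\"afli cones. The furthest extension known to us is that of Amelunxen \cite[Sect. 3.4]{Ame15}. It treats the support measures of an intersection of several polyhedral cones, each of which is rotated and then transformed by an invertible linear map.

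The numbers $V_0(D),\dots,V_d(D)$ form a probability distribution. The global case of (\ref{1.1}) says that the mean of $V_k(C\cap\vartheta D)$ stays the same if $\vartheta D$ is replaced by a uniform random subspace whose dimension has this distribution. That a rotated cone behaves roughly like a subspace is a familiar guiding idea (see \cite{ALMT14, ALW20}). We show that the replacement is exact for the whole distribution of the solution of every convex problem, also in a local sense, and also when only blocks of coordinates are rotated.

The following setting is used throughout. Let $\R^m=\R^{d_1}\times\dots\times\R^{d_n}$ with $d_i\ge1$, and let $C=C_1\times\dots\times C_n$ with arbitrary closed convex cones $C_i\subseteq\R^{d_i}$. Let $G={\rm O}_{d_1}\times\dots\times{\rm O}_{d_n}$; any factor with $d_i\ge3$ may be replaced by ${\rm SO}_{d_i}$. We write $\nu$ for the Haar probability measure on $G$ and $\bt$ for a random element with distribution $\nu$.

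With $C_i$ we associate a random triple $(J_i,U_i,W_i)$, consisting of an integer and two vectors of norm $0$ or $1$, such that
$$ \bP\{J_i=j,\ (U_i,W_i)\in\eta\}=\Omega_j(C_i,\eta).$$
In particular, $\bP\{J_i=j\}=V_j(C_i)$. Given this triple, let $E_i$ be a uniform random subspace of $\R^{d_i}$ of dimension $J_i$. These objects are taken independent for different $i$. We put $J=(J_1,\dots,J_n)$, $E=E_1\times\dots\times E_n$, and
$$ x*U:=(\|x_1\|U_1,\dots,\|x_n\|U_n)\quad\mbox{for }x=(x_1,\dots,x_n)\in\R^m,$$
and define $x*W$ similarly.

Let $M\subset\R^m\times\R^m$ be a maximal monotone relation, for example the subdifferential of a proper, lower semicontinuous convex function. For a closed convex cone $D\subseteq\R^m$ with polar cone $D^\circ$, a {\em solution for $D$} is a pair $(x,y)$ with
\begin{equation}\label{1.2}
x\in D,\qquad y\in D^\circ,\qquad\langle x,y\rangle=0,\qquad(x,-y)\in M.
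\end{equation}
Let $a\in\R^m$. If solutions exist, then exactly one of them minimizes $\|x+y-a\|$ (see Section \ref{sec2}), and we call it $s_a(D)$. Otherwise we put $s_a(D)=\infty$, and every tuple formed from $s_a(D)$ is also read as the single point $\infty$. Our main result is the following equality in distribution.

\begin{theorem}\label{T1.1}
Let $M$ be maximal monotone and $a\in\R^m$. Put $(x,y)=s_a(\bt C)$ and $(\xi,\zeta)=s_a(E)$. Then
\begin{equation}\label{1.3}
(x,\ y,\ \bt^{-1}x,\ \bt^{-1}y)\eqd(\xi,\ \zeta,\ \xi*U,\ \zeta*W).
\end{equation}
\end{theorem}

The first two entries show that the solution does not distinguish between $\bt C$ and $E$. The last two locate the solution on the unrotated cones, and they take over the role of the sets $B,B'$ in (\ref{1.1}). No existence, uniqueness or general position is assumed.

For convex programs, one can also dispense with the multiplier $y$. Given a proper, lower semicontinuous convex function $f:\R^m\to\R\cup\{\infty\}$, let $x_f(D)$ be the minimizer of least norm of $f$ on $D$. We put $x_f(D)=\infty$ if $\inf_Df$ is infinite or not attained.

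\begin{theorem}\label{T1.2}
For every such function $f$, the points $x=x_f(\bt C)$ and $\xi=x_f(E)$ satisfy
$$ \Big(\inf_{\bt C}f,\ (x,\bt^{-1}x)\Big)\eqd\Big(\inf_Ef,\ (\xi,\xi*U)\Big).$$
In particular, $\bP\{Q\cap\bt C\not=\emptyset\}=\bP\{Q\cap E\not=\emptyset\}$ for every closed convex set $Q\subseteq\R^m$.
\end{theorem}

Convexity is needed here. If $n=1$, $C$ is pointed and $Q$ is a pair of antipodal unit vectors, then the two probabilities are $2V_m(C)$ and $V_m(C)$.

We now state the extension of (\ref{1.1}) that is contained in Theorem \ref{T1.1}. Let $A_i:\R^d\to\R^{d_i}$, $i=1,\dots,n$, be nonzero linear maps, and let
$$ K_\vartheta:=\{p\in\R^d:A_ip\in\vartheta_iC_i\mbox{ for }i=1,\dots,n\},\qquad\vartheta\in G.$$
For $S\subseteq\{1,\dots,n\}$ write $\ker A_S:=\bigcap_{i\in S}\ker A_i$, with $\ker A_\emptyset=\R^d$. For $j=(j_1,\dots,j_n)$ with $0\le j_i\le d_i$, put
$$ \kappa_S(j):=\dim\ker A_S-\sum_{i\notin S}(d_i-j_i),\qquad\kappa(j):=\max_S\kappa_S(j),$$
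and let $Z(j)$ be the union of the sets $S$ that attain the maximum. Sums over $j$ extend over the integer vectors in this range.

A {\em decomposition} of $q\in\R^d$ is a vector $y\in\vartheta C^\circ$ with $q=\sum_iA_i^Ty_i$. If $q$ has decompositions, $y(q)$ denotes the one of least norm. For biconic sets $\eta_i\subseteq\R^{d_i}\times\R^{d_i}$, let
$$ \eta_\vartheta:=\{(p,q):q\mbox{ has a decomposition, and }(A_ip,y_i(q))\in\vartheta_i\eta_i\mbox{ for all }i\}$$
and $\eta_i':=\{(u,w):(o,w)\in\eta_i\}$, where $o$ is the origin.

\begin{theorem}\label{T1.3}
For $k=0,\dots,d$,
\begin{equation}\label{1.4}
\int_G\Omega_k(K_\vartheta,\eta_\vartheta)\,\nu(\D\vartheta)=\sum_{\kappa(j)=k}\ \prod_{i\notin Z(j)}\Omega_{j_i}(C_i,\eta_i)\prod_{i\in Z(j)}\Omega_{j_i}(C_i,\eta_i').
\end{equation}
For $\nu$-almost all $\vartheta$ and $\Omega_k(K_\vartheta,\cdot)$-almost all $(p,q)$, the vector $q$ has a decomposition, and this is unique if $k\ge1$ and all $A_i$ are injective. For conic sets $B_i\subseteq\R^{d_i}$,
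\begin{equation}\label{1.5}
\begin{split}
&\int_G\Phi_k\Big(K_\vartheta,\bigcap_{i=1}^nA_i^{-1}(\vartheta_iB_i)\Big)\,\nu(\D\vartheta)\\
&\qquad=\sum_{\kappa(j)=k}\ \prod_{i\notin Z(j)}\Phi_{j_i}(C_i,B_i)\prod_{i\in Z(j)}V_{j_i}(C_i)\one_{B_i}(o).
\end{split}
\end{equation}
\end{theorem}

Thus the maps enter the right sides only through the numbers $\dim\ker A_S$. If all $A_i$ are invertible and $k\ge1$, then $\kappa(j)=k$ means that $\sum_i(d-j_i)=d-k$, and $Z(j)$ is empty. For polyhedral cones, this is the case treated by Amelunxen. With $n=2$ and $A_1=A_2={\rm id}$ we recover (\ref{1.1}) (for $d=2$, with the group ${\rm O}_2$). For general maps, faces may fail to meet transversely with positive probability, so the genericity lemmas behind the earlier proofs are not available.

The intersection probabilities are as follows. We write $\ell_i=\dim(C_i\cap-C_i)$ and $\ell=(\ell_1,\dots,\ell_n)$. Further, $\delta_i=\bE J_i$ is the statistical dimension of $C_i$, and $\delta=(\delta_1,\dots,\delta_n)$.

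\begin{theorem}\label{T1.4}
If $\kappa(\ell)>0$, then $K_\bt\not=\{o\}$ almost surely. If $\kappa(\ell)=0$, then
\begin{equation}\label{1.6}
\bP\{K_\bt\not=\{o\}\}=2\sum_{\kappa(j)\ {\rm odd}}V_{j_1}(C_1)\cdots V_{j_n}(C_n).
\end{equation}
In either case, with $\Delta:=\max\{\kappa_S(\delta):\ker A_S\not=\{o\}\}$ we have
\begin{align*}
\bP\{K_\bt=\{o\}\}&\le e^{-\Delta^2/(4m)}&&\mbox{if }\Delta\ge0,\\
\bP\{K_\bt\not=\{o\}\}&\le2^{n+1}e^{-\Delta^2/(4m)}&&\mbox{if }\Delta\le0.
\end{align*}
\end{theorem}

The phase transitions in \cite{ALMT14, MT13} are decided by a single dimension count. Here there is one count for each set $S$. As a further consequence, we prove in Section \ref{sec4} Amelunxen's kinematic formula for Boolean read-once formulas with non-orthogonal transformations, a case left open in \cite[Rem. 1.7]{Ame15}.

Theorems \ref{T1.1} and \ref{T1.2} have other precursors besides (\ref{1.1}). For the distance from a Gaussian point, they correspond to the master Steiner formula of McCoy and Tropp \cite{MT14}, which was localized by Schneider \cite{Sch19}. For a linear objective on a random affine subspace, Amelunxen and B\"urgisser \cite{AB15} expressed the solvability and the position of the solution by curvature measures. When all $d_i=1$, our argument becomes a count over sign changes. Counts of this kind are familiar from the sign-invariant model of linear programming and from unique sink orientations (see \cite{GS06}), and Theorem \ref{T1.3} is then closely related to the formula of Klivans and Swartz \cite{KS11}.

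The spherical Hadwiger theorem, recently proved by Knoerr \cite{Kno26} and by Wang and Wu \cite{WW26}, shows that a continuous invariant valuation on cones is determined by its values on subspaces. This offers another approach to the global parts of our statements, though it does not cover the local ones. We use no characterization theorem. Instead, we average over the stabilizer of a subspace, a device taken from \cite{AL17, Sch18}, and apply this to the fixed point of a contraction. All degenerate cases are then reached by limits.

Section \ref{sec2} collects some convex analysis, and Section \ref{sec3} treats support measures and random subspaces. Theorems \ref{T1.1}, \ref{T1.2} and \ref{T1.3} are proved in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{T1.4} and examples.

\section{Preliminaries}\label{sec2}

Let $\C^m$ be the set of closed convex cones in $\R^m$. For $D\in\C^m$, we denote by $\Pi_D$ the metric projection onto $D$ and put
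$$ \Nor D:=\{(x,y)\in D\times D^\circ:\langle x,y\rangle=0\},\qquad R_D:=\Pi_D-\Pi_{D^\circ}.$$
By Moreau's decomposition, $z\mapsto(\Pi_Dz,\Pi_{D^\circ}z)$ is a bijection from $\R^m$ onto $\Nor D$, with inverse $(x,y)\mapsto x+y$. Any two elements of $\Nor D$ satisfy $\langle x-x',y-y'\rangle\ge0$. Hence $R_D$ is nonexpansive, that is, $1$-Lipschitz.

Convergence $D_r\to D$ in $\C^m$ means that $\Pi_{D_r}\to\Pi_D$ pointwise. Every $D\in\C^m$ is a limit of polyhedral cones, for instance of the positive hulls of the initial segments of a dense sequence in $D$.

For a face $F$ of a polyhedral cone $D$, let $L(F)$ be its linear hull and $N(D,F)=D^\circ\cap L(F)^\perp$ its normal cone. Then $\Nor D$ is the disjoint union, over all faces $F$, of the sets
\begin{equation}\label{2.1}
Q_F:=\relint F\times N(D,F)\subseteq L(F)\times L(F)^\perp=\Nor L(F).
\end{equation}

A set $M\subset\R^m\times\R^m$ is {\em monotone} if $\langle x-x',w-w'\rangle\ge0$ for all $(x,w),(x',w')\in M$. It is {\em maximal monotone} if, in addition, no larger set is monotone. The graph of a continuous monotone map $\R^m\to\R^m$ is maximal monotone, and so is the inverse relation. By Minty's theorem \cite{Min62}, for each maximal monotone $M$ there is a nonexpansive map $\Psi:\R^m\to\R^m$ such that
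$$ (x,w)\in M\quad\Leftrightarrow\quad x-w=\Psi(x+w).$$
For these facts, see \cite[Ch. 12]{RW98}. Thus $(x,y)\in\Nor D$ satisfies (\ref{1.2}) if and only if $z=x+y$ is a fixed point of the nonexpansive map $\Psi\circ R_D$.

The following lemma is the finite-dimensional case of a theorem of Browder \cite{Bro67}. It shows, in particular, that $s_a(D)$ is well defined.

\begin{lemma}\label{L2.1}
Let $T:\R^m\to\R^m$ be nonexpansive and $a\in\R^m$. For $0<t<1$, let $z_t$ be the unique point with $z_t=(1-t)a+tTz_t$. If $T$ has fixed points, then exactly one of them is nearest to $a$, and $z_t$ converges to it as $t\to1$. Otherwise $\|z_t\|\to\infty$.
\end{lemma}

\begin{proof}
Every cluster point of $z_t$, as $t\to1$, is fixed by $T$. This gives the last assertion. Now let $z$ be a fixed point. The map ${\rm id}-T$ is monotone, and $t(z_t-Tz_t)=(1-t)(a-z_t)$. Hence $\langle a-z_t,z_t-z\rangle\ge0$, that is,
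$$ \|z-a\|^2\ge\|z_t-a\|^2+\|z-z_t\|^2.$$
So $z_t$ is bounded, and each cluster point $z^*$ satisfies the same inequality for all fixed points $z$. Therefore $z^*$ is the unique fixed point nearest to $a$.
\end{proof}

Limits equal to $\infty$ are understood in the one-point compactification. We repeatedly use that an equality in distribution is preserved if both sides converge pointwise.

\section{Conic intrinsic volumes and support measures}\label{sec3}

A Borel set $B\subseteq\R^d$ is {\em conic} if $\lambda B=B$ for all $\lambda>0$. A Borel set $\eta\subseteq\R^d\times\R^d$ is {\em biconic} if $(x,y)\in\eta$ implies $(\lambda x,\mu y)\in\eta$ for all $\lambda,\mu>0$. Orthogonal maps act on both components. By $\g$ we denote a standard Gaussian vector, independent of all other random elements.

For a face $F$ of a polyhedral cone $D\in\C^d$, let $u_F$ and $w_F$ be independent uniform unit vectors in $L(F)$ and $L(F)^\perp$. Here and below, the only `unit vector' of the space $\{o\}$ is $o$. The support measures of $D$ are given by
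\begin{equation}\label{3.1}
\Omega_j(D,\eta)=\sum_{\dim F=j}\bP\{(u_F,w_F)\in Q_F\cap\eta\},\qquad j=0,\dots,d,
\end{equation}
for biconic sets $\eta$. We regard them together as one measure $\Omega(D)$ on a compact space $X_d$. This is the space of triples $(j,u,w)$ with $j\in\{0,\dots,d\}$, where $u,w$ are unit vectors in $\R^d$, except that $u=o$ if $j=0$, and $w=o$ if $j=d$.

The extension to general cones is described by the local master Steiner formula \cite[Thm. 3.4]{Sch19}. We prove the form that we need, with the indices $0$ and $d$ included.

\begin{lemma}\label{L3.1}
For each $D\in\C^d$ there is a unique probability measure $\Omega(D)$ on $X_d$ whose components satisfy
\begin{equation}\label{3.2}
\bE\Big[e^{-t\|\Pi_D\g\|^2/2}\,\one_\eta(\Pi_D\g,\Pi_{D^\circ}\g)\Big]=\sum_{j=0}^d(1+t)^{-j/2}\,\Omega_j(D,\eta)
\end{equation}
for all $t\ge0$ and all biconic sets $\eta$. For polyhedral $D$ it is given by $(\ref{3.1})$. If polyhedral cones $D_r$ converge to $D$, then $\Omega(D_r)\to\Omega(D)$ weakly.
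\end{lemma}

\begin{proof}
Uniqueness follows by comparing coefficients. Let $\chi_j,\chi_j'$ be independent chi variables with $j$ degrees of freedom, where $\chi_0=\chi_0'=0$. Let $(I,u,w)$ be a random element of $X_d$, independent of these, and consider the relation
\begin{equation}\label{3.3}
(\Pi_D\g,\Pi_{D^\circ}\g)\eqd(\chi_Iu,\chi'_{d-I}w).
\end{equation}
It implies (\ref{3.2}) for the distribution of $(I,u,w)$, since $\bE e^{-t\chi_j^2/2}=(1+t)^{-j/2}$.

Let $D$ be polyhedral and $F$ a $j$-face. The left side of (\ref{3.3}) lies in $Q_F$ if and only if $(\Pi_{L(F)}\g,\Pi_{L(F)^\perp}\g)$ does, and then the two pairs agree. The second pair is distributed as $(\chi_ju_F,\chi'_{d-j}w_F)$. Summing over $F$, we see that (\ref{3.1}) defines a probability measure for which (\ref{3.3}) holds.

Now let $D_r\to D$ with polyhedral $D_r$. Since $X_d$ is compact, every subsequence of $\Omega(D_r)$ has a weak cluster point. Each cluster point satisfies (\ref{3.3}) for $D$, by passage to the limit. This proves existence, and uniqueness gives the convergence.
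\end{proof}

The curvature measures and conic intrinsic volumes are $\Phi_j(D,B)=\Omega_j(D,B\times\R^d)$ and $V_j(D)=\Phi_j(D,\R^d)$. One has $V_j(D^\circ)=V_{d-j}(D)$ and $V_0(D)=\bP\{\g\in D^\circ\}$. The Gauss--Bonnet relation \cite[Thm. 6.5.5]{SW08} states that
\begin{equation}\label{3.4}
2\sum_{j\ {\rm odd}}V_j(D)=1\quad\mbox{if $D$ is not a subspace}.
\end{equation}

We end this section with the linear algebra behind $\kappa$ and $Z$. Write $A=(A_1,\dots,A_n):\R^d\to\R^m$. The dimension formula below is a form of Rado's theorem on independent transversals \cite{Rad42}; see also Lov\'asz \cite{Lov77}.

\begin{lemma}\label{L3.2}
Let $E_i\subseteq\R^{d_i}$ be independent uniform random subspaces of fixed dimensions $j_i$, and let $L=A^{-1}(E_1\times\dots\times E_n)$. Then, almost surely,
$$ \dim L=\kappa(j)=\kappa_{Z(j)}(j)\qquad\mbox{and}\qquad\{i:A_iL=\{o\}\}=Z(j).$$
\end{lemma}

\begin{proof}
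We may assume that $E_i^\perp$ is spanned by $d_i-j_i$ independent standard Gaussian vectors $\g_{ir}$. Then $L^\perp$ is spanned by the vectors $w_{ir}=A_i^T\g_{ir}$, and $w_{ir}$ has a density on $H_i:=\im A_i^T$.

A matrix whose entries are polynomials in Gaussian variables has almost surely constant rank. Hence $\dim L^\perp$ and $\dim(L^\perp+H_i)$ are almost surely constant. So there is a nonrandom set $Z$ with
$$ Z=\{i:H_i\subseteq L^\perp\}=\{i:A_iL=\{o\}\}\quad\mbox{almost surely}.$$
Put $H:=\sum_{i\in Z}H_i=(\ker A_Z)^\perp$. Fix $i\notin Z$ and $r$. Let $H'$ be the span of $H$ and of all the vectors $w_{i'r'}$ with $(i',r')\not=(i,r)$. Almost surely $H'\subseteq L^\perp$, hence $H_i\not\subseteq H'$. Since $w_{ir}$ is independent of $H'$, we get $w_{ir}\notin H'$ almost surely. Thus the vectors $w_{ir}$ with $i\notin Z$ are linearly independent modulo $H$. Together with $H$ they span $L^\perp$, so $\dim L=\kappa_Z(j)$.

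For any $S$, the space $L\cap\ker A_S$ is cut out of $\ker A_S$ by $\sum_{i\notin S}(d_i-j_i)$ linear equations. Therefore
$$ \dim L\ge\dim(L\cap\ker A_S)\ge\kappa_S(j).$$
It follows that $\kappa_Z(j)=\kappa(j)$. If also $\kappa_S(j)=\kappa(j)$, then $L\subseteq\ker A_S$, hence $S\subseteq Z$. This shows that $Z=Z(j)$.
\end{proof}

\section{Kinematic formulas}\label{sec4}

We begin with a special case of Theorem \ref{T1.1}, in which the solution always exists and is unique.

\begin{theorem}\label{T4.1}
Let $\Psi:\R^m\to\R^m$ be Lipschitz with constant $\tau<1$. For $D\in\C^m$, let $s(D)$ be the unique pair $(x,y)\in\Nor D$ with $x+y=\Psi(x-y)$. Then $(\ref{1.3})$ holds for $(x,y)=s(\bt C)$ and $(\xi,\zeta)=s(E)$.
\end{theorem}

\begin{proof}
For $b\in\R^m$, let $z(D,b)$ be the fixed point of the contraction $z\mapsto b+\Psi(R_Dz)$, and let $s(D,b)$ be its Moreau decomposition. Thus $s(D,b)$ is the only pair in $\Nor D$ that satisfies
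\begin{equation}\label{4.1}
x+y=b+\Psi(x-y).
\end{equation}
With $z=z(D,b)$ we have
$$ (1-\tau)\|z(D',b')-z\|\le\|b'-b\|+\|R_{D'}z-R_Dz\|.$$
Hence $s(D,b)$ depends continuously on $(D,b)$.

\vspace{2mm}
{\em Choice of $b$.} Let $L=L_1\times\dots\times L_n$ be a product of subspaces, and let $(\xi,\zeta)=s(L,b)$. We call $(L,b)$ {\em regular} if $\xi_i\not=o$ whenever $L_i\not=\{o\}$, and $\zeta_i\not=o$ whenever $L_i^\perp\not=\{o\}$. If $(L,b)$ is not regular, then $z(L,b)$ lies in a finite union of proper subspaces of $\R^m$ that depends only on $L$. So $b$ lies in the image of this union under the Lipschitz map $z\mapsto z-\Psi(R_Lz)$, which is a Lebesgue null set.

The products of subspaces form finitely many orbits under $G$. By Fubini's theorem, almost every $b$ therefore has the following property: for each $L$, the pair $(\vartheta L,b)$ is regular for $\nu$-almost all $\vartheta$. We call such $b$ {\em admissible}.

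\vspace{2mm}
{\em Polyhedral cones.} Let $b$ be admissible, let the $C_i$ be polyhedral, and let $h:(\R^m)^4\to\R$ be bounded and continuous. We show that
\begin{equation}\label{4.2}
\bE h(x,y,\bt^{-1}x,\bt^{-1}y)=\bE h(\xi,\zeta,\xi*U,\zeta*W)
\end{equation}
for $(x,y)=s(\bt C,b)$ and $(\xi,\zeta)=s(E,b)$.

Let $F=F_1\times\dots\times F_n$ be a face of $C$. Put $L=L(F)$ and $(\xi^\vartheta,\zeta^\vartheta)=s(\vartheta L,b)$. By (\ref{2.1}), the set $\vartheta Q_F$ is contained both in $\Nor\vartheta C$ and in $\Nor\vartheta L$. Each of these two sets contains exactly one pair satisfying (\ref{4.1}). Consequently,
$$ s(\vartheta C,b)\in\vartheta Q_F\quad\Leftrightarrow\quad s(\vartheta L,b)\in\vartheta Q_F,$$
and in this case the two pairs coincide. The sets $Q_F$ partition $\Nor C$, so the left side of (\ref{4.2}) equals $\sum_FI_F$, where
$$ I_F:=\int_Gh(\xi^\vartheta,\zeta^\vartheta,\vartheta^{-1}\xi^\vartheta,\vartheta^{-1}\zeta^\vartheta)\,\one_{Q_F}(\vartheta^{-1}\xi^\vartheta,\vartheta^{-1}\zeta^\vartheta)\,\nu(\D\vartheta).$$

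Let $G_L=\{\rho\in G:\rho L=L\}$. This compact group acts transitively on the product of the unit spheres of the $2n$ spaces $L(F_i)$ and $L(F_i)^\perp$. For factors ${\rm O}_{d_i}$ this is clear. If $d_i\ge3$, then one of $L(F_i),L(F_i)^\perp$ has dimension at least two. A reflection in that space which fixes the given unit vector corrects the determinant, so factors ${\rm SO}_{d_i}$ are also allowed. The invariant probability measure on the product of spheres is the distribution of $(u,w)$, where $u=(u_{F_1},\dots,u_{F_n})$ and $w=(w_{F_1},\dots,w_{F_n})$ and all entries are independent.

In $I_F$ we substitute $\vartheta\rho$ for $\vartheta$, with $\rho\in G_L$, and average with respect to the Haar measure of $G_L$. The pair $(\xi^\vartheta,\zeta^\vartheta)$ depends only on $\vartheta L$ and is not affected. The pair $(\vartheta^{-1}\xi^\vartheta,\vartheta^{-1}\zeta^\vartheta)\in L\times L^\perp$ is moved by $\rho^{-1}$, and so it acquires the distribution of $(\xi^\vartheta*u,\zeta^\vartheta*w)$. If $(\vartheta L,b)$ is regular, then the latter pair lies in $Q_F$ if and only if $(u_{F_i},w_{F_i})\in Q_{F_i}$ for all $i$. Hence
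$$ I_F=\int_G\bE\Big[h(\xi^\vartheta,\zeta^\vartheta,\xi^\vartheta*u,\zeta^\vartheta*w)\prod_{i=1}^n\one_{Q_{F_i}}(u_{F_i},w_{F_i})\Big]\,\nu(\D\vartheta).$$

The distribution of $\bt L$ depends only on $j=(\dim F_1,\dots,\dim F_n)$. We can therefore define a function on $X:=X_{d_1}\times\dots\times X_{d_n}$ by
$$ h_b(j,u,w):=\int_Gh(\xi^\vartheta,\zeta^\vartheta,\xi^\vartheta*u,\zeta^\vartheta*w)\,\nu(\D\vartheta),$$
where $L$ is any product of subspaces of dimensions $j_1,\dots,j_n$. Summing over $F$ and using Fubini's theorem and (\ref{3.1}), we obtain
\begin{equation}\label{4.3}
\bE h(x,y,\bt^{-1}x,\bt^{-1}y)=\int_Xh_b\,\D\big(\Omega(C_1)\otimes\dots\otimes\Omega(C_n)\big).
\end{equation}
By the definition of $J,U,W$ and $E$, this is (\ref{4.2}).

\vspace{2mm}
{\em General cones.} Approximate each $C_i$ by polyhedral cones, and let $b\to o$ through admissible values. The left side of (\ref{4.3}) converges, by the continuity of $s$ and dominated convergence. The function $h_b(j,u,w)$ is jointly continuous in $b$ and $(j,u,w)$, and $X$ is compact, so $h_b\to h_o$ uniformly. By Lemma \ref{L3.1}, the right side converges as well. Thus (\ref{4.3}), and with it (\ref{4.2}), holds for $b=o$ and arbitrary $C_i$.
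\end{proof}

\noindent{\em Proof of Theorem} \ref{T1.1}

\vspace{2mm}

Let $\Psi$ be the nonexpansive map associated with $M$ in Section \ref{sec2}. For $0<t<1$, Theorem \ref{T4.1} applies to the map $(1-t)a+t\Psi$. By Lemma \ref{L2.1} with $T=\Psi\circ R_D$, the corresponding pair $s(D)$ converges to $s_a(D)$ as $t\to1$. This holds for every $D\in\C^m$, including the case $s_a(D)=\infty$. Hence both quadruples converge pointwise in $\R^{4m}\cup\{\infty\}$ to those in (\ref{1.3}). The limits are therefore measurable and have the same distribution. \hfill$\Box$

\vspace{3mm}

\noindent{\em Proof of Theorem} \ref{T1.2}

\vspace{2mm}

For $\lambda>0$, the Moreau envelope $f_\lambda(x)=\min_u\{f(u)+\|x-u\|^2/(2\lambda)\}$ is finite, convex and continuously differentiable, and it increases to $f$ as $\lambda\downarrow0$ (see \cite[Thms. 1.25, 2.26]{RW98}). For $\varepsilon>0$, put
$$ f_{\lambda,\varepsilon}:=f_\lambda+\varepsilon\|\cdot\|^2,\qquad f_{0,\varepsilon}:=f+\varepsilon\|\cdot\|^2.$$
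On each cone $D$, the function $f_{\lambda,\varepsilon}$ has a unique minimizer $x_{\lambda,\varepsilon}$. If $M$ is the graph of $\nabla f_{\lambda,\varepsilon}$, then (\ref{1.2}) is the optimality condition for this minimizer. The minimum value is a continuous function of the minimizer. So Theorem \ref{T1.1} gives the assertion for $f_{\lambda,\varepsilon}$. It remains to take two limits, for each fixed $D$.

First let $\lambda\downarrow0$. The minimum values increase to a limit $v\le\inf_Df_{0,\varepsilon}$. Suppose that $v<\infty$. The points $x_{\lambda,\varepsilon}$ stay bounded, since $f_{\lambda,\varepsilon}\ge f_{1,\varepsilon}$ for $\lambda\le1$ and $f_{1,\varepsilon}$ is coercive. Any cluster point $x\in D$ satisfies $f_{\mu,\varepsilon}(x)\le v$ for all $\mu>0$, hence $f_{0,\varepsilon}(x)\le v$. So $v=\inf_Df_{0,\varepsilon}$, and $x_{\lambda,\varepsilon}$ converges to the unique minimizer $x_\varepsilon$ of $f_{0,\varepsilon}$ on $D$. In particular, $v=\infty$ holds precisely if $f\equiv\infty$ on $D$. Passing to the limit in $\R^{2m+1}\cup\{\infty\}$, we obtain the assertion for $f_{0,\varepsilon}$.

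Now let $\varepsilon\downarrow0$. Nothing changes if $f\equiv\infty$ on $D$. Otherwise,
$$ f(x_\varepsilon)+\varepsilon\|x_\varepsilon\|^2\le f(x)+\varepsilon\|x\|^2\quad\mbox{for all }x\in D.$$
It follows that the minimum values tend to $\inf_Df$, that every cluster point of $x_\varepsilon$ minimizes $f$ on $D$, and that $\|x_\varepsilon\|\le\|x\|$ for every minimizer $x$. Hence $x_\varepsilon\to x_f(D)$, also when $x_f(D)=\infty$. Passing to the limit in $[-\infty,\infty]\times(\R^{2m}\cup\{\infty\})$ proves the assertion for $f$.

For the last statement, take $f=0$ on $Q\not=\emptyset$ and $f=\infty$ elsewhere. \hfill$\Box$

\vspace{3mm}

\noindent{\em Proof of Theorem} \ref{T1.3}

\vspace{2mm}

We first settle measurability. The point $\Pi_{K_\vartheta}z$ is the limit, as $r\to\infty$, of the minimizer of $\|p-z\|^2+r\,{\rm dist}^2(Ap,\vartheta C)$ over $p\in\R^d$. Similarly, consider the minimizer of $\|A^Ty-q\|^2+\varepsilon\|y\|^2$ over $y\in\vartheta C^\circ$. As $\varepsilon\downarrow0$, it converges to a solution of $A^Ty=q$ precisely if $q$ has a decomposition, and then the limit is $y(q)$. These minimizers are continuous in $(\vartheta,z)$ and in $(\vartheta,q)$, respectively. So $\Pi_{K_\vartheta}z$ and $\one_{\eta_\vartheta}(p,q)$ are Borel functions of all their variables. The set $\eta_\vartheta$ is biconic, because $y(q)$ is positively homogeneous. Solving (\ref{3.2}) for the coefficients, using $d+1$ values of $t$, we see that $\vartheta\mapsto\Omega_k(K_\vartheta,\eta_\vartheta)$ is measurable.

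For $z\in\R^d$, the relation
$$ M_z:=\{(Az+AA^Tw,\,w):w\in\R^m\}$$
is maximal monotone. Let $D\in\C^m$ and $K=A^{-1}D$. We claim that the solutions for $D$ are exactly the pairs
\begin{equation}\label{4.4}
(A\Pi_Kz,\,y)\quad\mbox{with }y\in D^\circ\mbox{ and }A^Ty=\Pi_{K^\circ}z.
\end{equation}
Indeed, let $(x,y)$ be a solution, and put $q=A^Ty$ and $p=z-q$. Then $Ap=x\in D$, so $p\in K$. Also $q\in K^\circ$ and $\langle p,q\rangle=\langle x,y\rangle=0$. Hence $p=\Pi_Kz$ and $q=\Pi_{K^\circ}z$. The converse follows from the same identities. All solutions have the same component $x$, and it is orthogonal to $y$. Therefore $s_a(D)$ is the pair (\ref{4.4}) with $y$ nearest to $a$.

We apply Theorem \ref{T1.1} to $M_z$ for each $z$ and then let $z=\g$, so that (\ref{1.3}) holds jointly with $\g$. Put $L=A^{-1}E$, $p=\Pi_{K_\bt}\g$ and $q=\g-p$. Since $L^\perp=A^TE^\perp$, there is always a solution for $E$. Hence there is almost surely a solution for $\bt C$, which means that $q$ has a decomposition. By (\ref{3.2}) with $t=0$, this gives the asserted existence of decompositions.

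Take $a=o$, so that $(x,y)=(Ap,y(q))$. We have $p=\g-A^Ty$ and $\Pi_L\g=\g-A^T\zeta$. From (\ref{3.2}) and (\ref{1.3}) we get, for $t\ge0$,
\begin{align}
&\sum_{k=0}^d(1+t)^{-k/2}\int_G\Omega_k(K_\vartheta,\eta_\vartheta)\,\nu(\D\vartheta)\nonumber\\
&\qquad=\bE\Big[e^{-t\|\g-A^Ty\|^2/2}\prod_{i=1}^n\one_{\eta_i}(\bt_i^{-1}x_i,\bt_i^{-1}y_i)\Big]\nonumber\\
&\qquad=\bE\Big[e^{-t\|\Pi_L\g\|^2/2}\prod_{i=1}^n\one_{\eta_i}(\|\xi_i\|U_i,\|\zeta_i\|W_i)\Big].\label{4.5}
\end{align}

We condition on $J=j$ and determine which of the vectors $\xi_i,\zeta_i$ vanish. By Lemma \ref{L3.2}, the vector $\xi_i=A_i\Pi_L\g$ is almost surely zero for $i\in Z(j)$, and almost surely nonzero for $i\notin Z(j)$.

To treat $\zeta$, put $P=\Pi_{E^\perp}A$, so that $\ker P=L$ and $\im P\subseteq E^\perp$. On $E^\perp$ we have $A^T=P^T$. Hence $\zeta$, being of least norm, is the preimage of $\Pi_{L^\perp}\g$ under the isomorphism $P^T:\im P\to L^\perp$. Given $E$, it is thus a nondegenerate Gaussian vector in $\im P$. If $j_i<d_i$, then $\Pi_{E_i^\perp}A_i\not=0$ almost surely, because $A_i\not=0$. In this case $\zeta_i\not=o$ almost surely. If $j_i=d_i$, then $W_i=o$.

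Since the $\eta_i$ are biconic, the product in (\ref{4.5}) is almost surely equal to
$$ \prod_{i\notin Z(j)}\one_{\eta_i}(U_i,W_i)\prod_{i\in Z(j)}\one_{\eta_i'}(U_i,W_i).$$
Given $J=j$, this is independent of $(E,\g)$, and $\dim L=\kappa(j)$ almost surely. Therefore (\ref{4.5}) equals
$$ \sum_j(1+t)^{-\kappa(j)/2}\prod_{i\notin Z(j)}\Omega_{j_i}(C_i,\eta_i)\prod_{i\in Z(j)}\Omega_{j_i}(C_i,\eta_i').$$
Comparing coefficients, we obtain (\ref{1.4}). Since decompositions exist almost everywhere, the choice $\eta_i=B_i\times\R^{d_i}$ gives (\ref{1.5}).

It remains to prove uniqueness when all $A_i$ are injective. Write $y^a$ and $\zeta^a$ for the second components of $s_a(\bt C)$ and $s_a(E)$. On the event $\Pi_L\g\not=o$, Lemma \ref{L3.2} gives, almost surely, $Z(J)=\emptyset$ and $\dim L=\kappa_\emptyset(J)$. Then $\dim L^\perp=\dim E^\perp$, so $A^T$ is injective on $E^\perp$, and $\zeta^a=\zeta^o$. By Theorem \ref{T1.1}, applied with $a$ and with $o$, the real random variables
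$$ Y:=\one\{p\not=o\}\langle y^a,a\rangle,\qquad Y':=\one\{p\not=o\}\langle y^o,a\rangle$$
have the same distribution.

Now $y^a$ and $y^o$ are the metric projections of $a$ and $o$ onto the closed convex set of decompositions of $q$. Hence $\langle y^a-y^o,a\rangle\ge\|y^a-y^o\|^2$, and $Y\ge Y'$. Ordered random variables with the same distribution agree almost surely. So $y^a=y^o$ almost surely on $\{p\not=o\}$. Letting $a$ run through a countable dense set, we conclude that on this event the decomposition is almost surely unique. The assertion follows from (\ref{3.2}) with $t=0$, since for $k\ge1$ the measure $\Omega_k$ is concentrated on pairs with $p\not=o$. \hfill$\Box$

\vspace{3mm}

In the global case, one may also take a linear image of $K_\bt$. Projections of a single rotated cone are treated in \cite{ALW20}.

\begin{theorem}\label{T4.2}
For arbitrary linear maps $A:\R^d\to\R^m$ and $B:\R^d\to\R^r$, and $k=0,\dots,r$,
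$$ \bE V_k\big({\rm cl}\,B(A^{-1}\bt C)\big)=\bP\{\dim B(A^{-1}E)=k\}.$$
\end{theorem}

\begin{proof}
For $z\in\R^r$, let $f_z(x)=\inf\{\|z-Bp\|^2:Ap=x\}$. This is a convex quadratic function on $\im A$ and is infinite elsewhere, so Theorem \ref{T1.2} applies to it. We have $\inf_Df_z={\rm dist}^2(z,B(A^{-1}D))$. Hence the distances of $\g$ from $B(A^{-1}\bt C)$ and from $B(A^{-1}E)$ have the same distribution. For $K\in\C^r$, formula (\ref{3.2}) for $K^\circ$ gives
$$ \bE e^{-t\,{\rm dist}^2(\g,K)/2}=\sum_{k=0}^r(1+t)^{-(r-k)/2}V_k(K).$$
We apply this to both random cones and compare coefficients.
\end{proof}

To deduce the case left open in \cite[Rem. 1.7]{Ame15}, let $\varphi$ be an expression built from $\cap$, $+$ and polarity in which each of $n$ variables occurs once. Let $\dim^\varphi(j)$ be the almost surely constant dimension of its value at independent uniform subspaces of $\R^r$ of dimensions $j_1,\dots,j_n$. For polyhedral cones $C_i\subseteq\R^r$ and invertible linear maps $T_i$, we claim that
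\begin{equation}\label{4.6}
\bE V_k\big(\varphi(T_1\bt_1C_1,\dots,T_n\bt_nC_n)\big)=\sum_{\dim^\varphi(j)=k}V_{j_1}(C_1)\cdots V_{j_n}(C_n).
\end{equation}
For orthogonal $T_i$, this is \cite[Thm. 1.6]{Ame15}.

Polarity interchanges $\cap$ and $+$ on polyhedral cones, and $(T_i\vartheta_iC_i)^\circ=(T_i^T)^{-1}\vartheta_iC_i^\circ$. Moreover, the random subspace associated with $C_i^\circ$ is distributed as $E_i^\perp$. So we may assume that $\varphi$ contains no polarity. Then
$$ \varphi(T_1D_1,\dots,T_nD_n)=B\big(A^{-1}(D_1\times\dots\times D_n)\big)$$
with linear maps $A,B$ that do not depend on the cones $D_i$. This follows by induction. For one variable, take $A={\rm id}$ and $B=T_1$. For the sum of two expressions, represented by $(A',B')$ and $(A'',B'')$, take $A(p',p'')=(A'p',A''p'')$ and $B(p',p'')=B'p'+B''p''$. For their intersection, restrict this map $A$ to the subspace where $B'p'=B''p''$, and take $B(p',p'')=B'p'$.

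By Theorem \ref{T4.2}, the left side of (\ref{4.6}) is $\bP\{\dim\varphi(T_1E_1,\dots,T_nE_n)=k\}$. Each $T_i$ acts on the Grassmannians by diffeomorphisms and so preserves null sets. Hence this dimension is almost surely $\dim^\varphi(J)$, which proves (\ref{4.6}).

\section{Intersection probabilities and examples}\label{sec5}

The global case of (\ref{1.5}) can be written as
\begin{equation}\label{5.1}
\bE V_k(K_\bt)=\bP\{\kappa(J)=k\},\qquad k=0,\dots,d.
\end{equation}
We also need an estimate of McCoy and Tropp \cite[Thm. 4.8]{MT14}, valid for every closed convex cone $C_i$:
$$ \bE e^{s(J_i-\delta_i)}\le\exp\Big(\frac{e^{2s}-2s-1}{2}\,\delta_i\Big),\qquad s\in\R.$$
For $s\le0$, the right side is at most $e^{d_is^2}$. Applying this to $C_i^\circ$, we see that $\bE e^{s(J_i-\delta_i)}\le e^{d_is^2}$ holds for $s\ge0$ as well. Independence and Markov's inequality then give
\begin{equation}\label{5.2}
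\bP\{\pm(\kappa_S(J)-\kappa_S(\delta))\ge\lambda\}\le e^{-\lambda^2/(4m)}
\end{equation}
for either sign, every $S$ and every $\lambda\ge0$.

\vspace{3mm}

\noindent{\em Proof of Theorem} \ref{T1.4}

\vspace{2mm}

The lineality space of $K_\bt$ is $A^{-1}\bt(C\cap-C)$. By Lemma \ref{L3.2}, it has dimension $\kappa(\ell)$ almost surely. This settles the case $\kappa(\ell)>0$. If $\kappa(\ell)=0$, then almost surely $K_\bt$ is either $\{o\}$ or not a subspace. By (\ref{3.4}), the indicator of the event $K_\bt\not=\{o\}$ is then $2\sum_{k\ {\rm odd}}V_k(K_\bt)$. Now (\ref{5.1}) gives (\ref{1.6}).

We have $V_0(\{o\})=1$. If $K\not=\{o\}$, then $K^\circ$ lies in a halfspace, so $V_0(K)\le1/2$. Together with (\ref{5.1}), this yields
$$ \bP\{K_\bt=\{o\}\}\le\bP\{\kappa(J)=0\},\qquad\bP\{K_\bt\not=\{o\}\}\le2\,\bP\{\kappa(J)\ge1\}.$$

Let $\Delta\ge0$, and choose $S$ with $\kappa_S(\delta)=\Delta$. If $\kappa(J)=0$, then $\kappa_S(J)-\kappa_S(\delta)\le-\Delta$, and (\ref{5.2}) gives the first bound.

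Let $\Delta\le0$. If $\kappa(J)\ge1$, then $\kappa_S(J)\ge1$ for some $S$. For this set, $\ker A_S\not=\{o\}$, hence $\kappa_S(J)-\kappa_S(\delta)\ge-\Delta$. Summing (\ref{5.2}) over the at most $2^n$ such sets, we get the second bound. \hfill$\Box$

\vspace{3mm}

We close with three examples.

\vspace{2mm}

{\em Constraints along a graph.} Take a connected graph with $n\ge1$ oriented edges and no loops, and a cone $D\in\C^r$ of statistical dimension $\alpha r$. Can one assign points $p_v\in\R^r$ to the vertices, not all equal, such that $p_u-p_v\in\bt_eD$ for every edge $e=(u,v)$?

We work in the space defined by $\sum_vp_v=o$. If the spanning subgraph with edge set $S$ has $c(S)$ components, then $\dim\ker A_S=r(c(S)-1)$. Thus $m=nr$ and
$$ \Delta=r\max_{c(S)\ge2}\big[c(S)-1-(1-\alpha)(n-|S|)\big].$$
Let $\sigma=\min_{c(S)\ge2}(n-|S|)/(c(S)-1)$ be the strength of the graph. Keep the graph and $\alpha$ fixed, and let $r\to\infty$. By Theorem \ref{T1.4}, the probability of a positive answer tends to $1$ if $\alpha>1-1/\sigma$, and to $0$ if $\alpha<1-1/\sigma$. In both cases the convergence is exponentially fast. For two parallel edges, this is the threshold $\alpha=1/2$ known from \cite{ALMT14}.

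\vspace{2mm}

{\em Random Schl\"afli cones.} Let $S_i\subseteq\R^{d_i}$ be a uniformly chosen cell of an arrangement of $r_i$ independent uniform hyperplanes through $o$, independently for $i=1,\dots,n$. The distribution of $S_i$ is orthogonally invariant, and almost surely $\ell_i=\max\{d_i-r_i,0\}$. We may therefore insert independent rotations and condition on the cones. If $\kappa(\ell)=0$, then (\ref{1.6}) gives
$$ \bP\Big\{\bigcap_{i=1}^nA_i^{-1}S_i\not=\{o\}\Big\}=2\sum_{\kappa(j)\ {\rm odd}}\ \prod_{i=1}^n\bE V_{j_i}(S_i).$$
The right side is explicit, since by \cite[Cor. 4.3]{HS16}
$$ \bE V_k(S_i)=\binom{r_i}{d_i-k}\bigg/\bigg(2\sum_{s=0}^{d_i-1}\binom{r_i-1}{s}\bigg),\qquad k=1,\dots,d_i,$$
and $\sum_{k\ge0}V_k=1$. The case $n=2$, $A_1=A_2={\rm id}$ is treated in \cite[Thm. 1.4]{Sch18}.

\vspace{2mm}

{\em Constrained least squares.} Let $n=1$ and $C\in\C^m$. Let $\Gamma$ be a standard Gaussian $r\times m$ matrix with $r\ge m+2$, and let $\hat x$ minimize $\|\Gamma x-\g\|$ over $x\in C$. Since $\Gamma\bt\eqd\Gamma$, the distribution of $\|\hat x\|$ does not change when $C$ is replaced by $\bt C$. By Theorem \ref{T1.2}, applied for fixed $\Gamma$ and $\g$, we may replace it further by $E$.

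For ordinary least squares with $j$ Gaussian regressors, the squared norm of the estimator is distributed as a ratio of independent chi-square variables with $j$ and $r-j+1$ degrees of freedom. So $\|\hat x\|^2$ is the mixture of these ratios with weights $V_j(C)$. In particular,
$$ \bE\|\hat x\|^2=\sum_{j=0}^m\frac{j}{r-j-1}\,V_j(C).$$

\end{document}
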